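\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\gl}{\mathsf{GL}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\nega}{\mathrm{neg}}
\newcommand{\lit}{\mathrm{lit}}
\newcommand{\Dia}{\mathrm{Dia}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\suc}[1]{\rightsquigarrow_{#1}}

\begin{document}
\title{On provability logics with partially ordered modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the provability logics $\glp_P$, whose modalities are indexed by an arbitrary partial order $P$. We give a finitary proof that $\glp_P$ is conservative over each of its fragments. This was known for linear orders, and it fails for every irreflexive relation that is not a partial order.

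We then determine, for each $P$, the complexity of $\glp_P$ and whether it has Craig, Lyndon and uniform interpolation and fixed points. Finally, we show that $\glp_P$ is topologically complete for all well-founded $P$, uncountable ordinals included.
\end{abstract}

\section{Introduction}

Japaridze's logic $\glp_\omega$ has one provability operator for each natural number, the strength of the operators growing with the index \cite{Jap,Boolos}. Its use in ordinal analysis \cite{Bek04} led to the logics $\glp_\Lambda$ for ordinals $\Lambda$ \cite{Bek05}. Beklemishev, Fern\'andez-Duque and Joosten \cite{BFJ} then allowed $\Lambda$ to be any linear order. Their main theorem states that $\glp_\Lambda$ is conservative over $\glp_S$ for every $S\subseteq\Lambda$. This reduces $\glp_\Lambda$ to $\glp_\omega$, for which one has a {\sc PSpace} decision procedure \cite{Shap}, Craig interpolation and fixed points \cite{Ign,BekCraig}, and uniform interpolation \cite{Sham11}.

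The axioms make sense for any binary relation on the indices \cite{FJ}, but to our knowledge only linear orders have been studied. For other orders the reduction to $\glp_\omega$ by renaming modalities is unavailable, because making two modalities comparable adds theorems.

In Section \ref{sec:red} we prove the conservation theorem for all partial orders, and show that no other irreflexive relation satisfies it. The proof is finitary and does not use the linear case. It rests on a criterion for provability in terms of finite labelled trees.

The corollaries of the linear theorem do not all survive, and Sections \ref{sec:comp} and \ref{sec:int} say exactly when they do. Call a \emph{fork} a pair of incomparable elements together with a common lower bound. If $P$ has no fork, then $\glp_P$ is {\sc PSpace}-complete and has Lyndon interpolation. If $P$ has a fork, then $\glp_P$ is {\sc ExpTime}-complete and lacks even Craig interpolation. Fixed points exist only for linear $P$. Uniform interpolation holds, and then also in Lyndon's form, just when $P$ has no fork and least strict upper bounds exist for the finite nonempty sets that have strict upper bounds.

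Two consequences concern linear orders. First, $\glp_\Lambda$ has uniform Lyndon interpolation for every ordinal $\Lambda$. This property was known for $\gl$ \cite{Kur} and for some bimodal provability logics \cite{SS}; for $\glp_\omega$ we know of no earlier proof even of Lyndon interpolation. Second, uniform interpolation fails for $\Lambda=\mathbb Q$, so the last corollary in Section 3 of \cite{BFJ} needs an additional hypothesis.

Section \ref{sec:top} deals with topological semantics. Completeness was proved by Beklemishev and Gabelaia for $\glp_\omega$ \cite{BG13} (see also \cite{Sham20}) and by Fern\'andez-Duque for countable ordinals \cite{FD}. Aguilera \cite{Ag} records the problem of finding a complete space with one topology for each modality beyond the countable case. We obtain such a space for every well-founded $P$. We also show that completeness fails if $P$ has an infinite descending chain with a lower bound. The remaining orders, such as $\mathbb Z$, we leave open.

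Our trees are a version of the usual elimination of types. The conditions on their edges adapt the frame conditions of \cite{Ign,Bek10}, and the copying of subtrees in Lemma \ref{ext} is akin to the blow-up construction of \cite{Bek10}. A different tree-based treatment of $\glp_\omega$ is given by Shamkanov's nested sequents \cite{Sham15}. Other debts are noted where they occur.

\section{The logic $\glp_P$ and its trees}

This section introduces the formal systems and the finite objects with which we shall analyze them.

\subsection{The logics $\glp_P$}

Let $P$ be a set with a strict partial order $<$. As in \cite{BFJ}, its elements are called \emph{modals}. The language $\mathcal L_P$ has propositional variables, $\top,\neg,\wedge$, and an operator $\dm a$ for each modal $a$. We write $[a]$ for $\neg\dm a\neg$. A formula is \emph{closed} if it has no variables.

\begin{definition}
The axioms of $\glp_P$ are the tautologies and
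\[
\begin{array}{rll}
\mathrm{(i)} & \dm a(\phi\vee\psi)\to\dm a\phi\vee\dm a\psi\quad\text{and}\quad\neg\dm a\bot,\\
\mathrm{(ii)} & \dm a\phi\to\dm a(\phi\wedge\neg\dm a\phi),\\
\mathrm{(iii)} & \dm b\phi\to\dm a\phi & \text{for } a<b,\\
\mathrm{(iv)} & \dm a\phi\to[b]\dm a\phi & \text{for } a<b.
\end{array}
\]
Its rules are modus ponens and, from $\phi\to\psi$, to infer $\dm a\phi\to\dm a\psi$.
\end{definition}

For linear $P$ this is the logic of \cite{BFJ}, written with diamonds. For $S\subseteq P$, the fragment $\glp_S$ is the logic of the induced order. Unless stated otherwise, $\vdash$ and consistency refer to $\glp_P$.

Each modality obeys $\gl$. Hence $\dm a\dm a\phi\to\dm a\phi$ is provable, and we have L\"ob's rule: if $\vdash\beta\to\dm a\beta$ then $\vdash\neg\beta$. Together with (iii) we get
\begin{equation}\label{trans}
\vdash\dm b(\phi\vee\dm a\phi)\to\dm a\phi\qquad\text{for } a\le b.
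\end{equation}

\subsection{Types and trees}

A finite set $\Sigma$ of formulas is \emph{adequate} if it contains $\top$ and is closed under subformulas. The least adequate set containing $\phi$ is $\Sub(\phi)$. A formula $\dm a\phi$ is a \emph{diamond of level $a$}.

A \emph{$\Sigma$-type} is a set $x\subseteq\Sigma$ that respects $\top,\neg,\wedge$. Thus a type is an arbitrary choice of truth values for the variables and diamonds of $\Sigma$. Inside a formula, $x$ stands for the conjunction of its members and of the negations of the other members of $\Sigma$.

\begin{definition}
For $\Sigma$-types $x,y$ we write $x\suc b y$, and call $y$ a \emph{$b$-successor} of $x$, if for every $\dm a\phi\in\Sigma$ with $a\le b$:
\begin{itemize}
\item[\rm(R1)] if $\phi\in y$ or $\dm a\phi\in y$, then $\dm a\phi\in x$;
\item[\rm(R2)] if $a<b$ and $\dm a\phi\in x$, then $\dm a\phi\in y$.
\end{itemize}
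A \emph{witness} for $\dm b\phi\in x$ is a $b$-successor $y$ of $x$ with $\phi\in y$. It is \emph{strict} if $\dm b\phi\notin y$.
\end{definition}

The first lemma is immediate from the definition.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item Each $\suc a$ is transitive, and $x\suc b y$ implies $x\suc a y$ for $a\le b$.
\item If $a<b$ and $x\suc b y$, then $x$ and $y$ contain the same diamonds of levels $\le a$, and so have the same $a$-successors.
\item If $x\suc b y$, then every diamond of level $b$ in $y$ is in $x$. If $y$ is a strict witness for one of the diamonds of level $b$ in $x$, the inclusion is proper.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{step}
Let $S$ contain $b$ and the modals of $\Sigma$. Then $\glp_S$ proves $x\to[b]\bigvee\{y:x\suc b y\}$. For $\dm b\phi\in x$ it also proves
\[
x\to\dm b\bigvee\{y: y\text{ is a strict witness for }\dm b\phi\in x\}.
\]
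\end{lemma}

\begin{proof}
The first disjunction is propositionally equivalent to the conjunction of the formulas $\neg(\psi\vee\dm a\psi)$, for $\dm a\psi\in\Sigma\setminus x$ with $a\le b$, and the formulas $\dm a\psi\in x$ with $a<b$. By \eqref{trans} and (iv), $x$ implies $[b]$ of each of these. The second claim follows from the first and (ii).
\end{proof}

\begin{definition}
A \emph{$\Sigma$-tree} is a finite rooted tree with edges labelled by modals and nodes $s$ labelled by $\Sigma$-types $\ell(s)$, such that
\begin{itemize}
\item $\ell(s)\suc b\ell(t)$ whenever a $b$-edge leads from $s$ to $t$;
\item for each $\dm b\phi\in\ell(s)$, some $b$-edge leads from $s$ to a node $t$ with $\phi\in\ell(t)$.
\end{itemize}
A type is \emph{grounded} if it labels the root of a $\Sigma$-tree. Given a modality-free formula $\delta$ with variables in $\Sigma$, the type is \emph{$\delta$-grounded} if the tree can be chosen so that all its labels satisfy $\delta$.
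\end{definition}

Only Section \ref{sec:int} needs $\delta\ne\top$. We record four simple facts.
\begin{itemize}
\item[(T1)] The $\delta$-grounded types form the least set $G$ such that a type satisfying $\delta$ lies in $G$ whenever all its diamonds have witnesses in $G$.
\item[(T2)] Every $\dm b\phi$ in a grounded type has a grounded strict witness. Indeed, follow $b$-edges to nodes containing $\phi$ until $\dm b\phi$ disappears, and use transitivity.
\item[(T3)] If $\chi\in\Sigma$ holds at no node other than possibly the root, we may add $\dm c\chi$ to $\Sigma$ and make it false at all nodes.
\item[(T4)] Let $a,b$ be incomparable, and let them be the only modals of $\Sigma$. Take a Kripke model on a finite tree whose edges alternate between $a$ and $b$ along each branch. Labelling each node by the members of $\Sigma$ true at it gives a $\Sigma$-tree.
\end{itemize}

Several proofs go by induction on the number of diamonds in $\Sigma$. Call $\dm c\chi\in\Sigma$ \emph{outermost} if it is not a proper subformula of a diamond in $\Sigma$. Once such a diamond is chosen, $\Sigma^-$ denotes the adequate set of members of $\Sigma$ that do not contain it, and $x^-=x\cap\Sigma^-$. Note that
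\begin{equation}\label{minus}
\text{if } b\not\ge c,\text{ then }\ x\suc b y\iff x^-\suc b y^-.
\end{equation}

\section{Reduction of $\glp_P$ to its fragments}\label{sec:red}

We can now state the main result.

\begin{theorem}\label{main}
Let $P$ be a partial order, $S\subseteq P$ and $\phi\in\mathcal L_S$. The following are equivalent:
\begin{enumerate}
\item $\glp_P\vdash\phi$;
\item $\phi$ belongs to every grounded $\Sub(\phi)$-type;
\item $\glp_S\vdash\phi$.
\end{enumerate}
\end{theorem}

The key point is that a tree can be made to account for any further formulas, whatever their modals.

\begin{lemma}\label{ext}
Let $\Sigma\subseteq\Sigma_1$ be adequate. Every $\delta$-grounded $\Sigma$-type is the restriction of a $\delta$-grounded $\Sigma_1$-type.
\end{lemma}

\begin{proof}
We may assume that $\Sigma_1$ has just one new formula. A new variable can be made false everywhere, and the value of a new Boolean combination is determined. So let the new formula be $\dm c\chi$, with $\chi\in\Sigma$.

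For a $\Sigma$-tree $T$ with root $r$, let $K(T)$ be the set of nodes reached from $r$ by a possibly empty path with all labels $>c$. Let $C(T)$ be the set of nodes reached from $r$ by a nonempty path with all labels $\ge c$. Call $T$ \emph{active} if $\chi\in\ell(t)$ for some $t\in C(T)$. By induction on the height of $T$ we build a $\Sigma_1$-tree $T^*$ such that:
\begin{itemize}
\item every label of $T^*$ restricts to a label of $T$, and the root label to $\ell(r)$;
\item $\dm c\chi$ holds at the root of $T^*$ iff $T$ is active.
\end{itemize}

Write $T_t$ for the subtree at $t$. Keep the nodes of $K(T)$. Add $\dm c\chi$ to all their labels if $T$ is active, and to none otherwise. For each edge from $K(T)$ to a node $t\notin K(T)$, replace $T_t$ by $T_t^*$. If $T$ is active, fix $t_0\in C(T)$ with $\chi\in\ell(t_0)$, and attach a copy of $T_{t_0}^*$ to each node of $K(T)$ by a new $c$-edge. Since $t_0\ne r$, the tree $T_{t_0}^*$ is already defined.

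Every diamond now has a witnessing edge. It remains to check (R1) and (R2) on the edges that start at a node $s\in K(T)$.

On an old $b$-edge from $s$ to $t$, only $\dm c\chi$ needs attention, and only if $b\ge c$. In that case $t\in C(T)$, so $\chi\in\ell(t)$ implies that $T$ is active. If $b>c$, then $t\in K(T)$ and the two ends agree on $\dm c\chi$. If $b=c$ and $\dm c\chi$ holds at the root of $T_t^*$, then $T_t$ is active, and so is $T$ because $C(T_t)\subseteq C(T)$.

On a new edge the conditions for $\dm c\chi$ hold because $\dm c\chi$ is true at $s$. For the formulas of $\Sigma$ we need $\ell(s)\suc c\ell(t_0)$. By Lemma \ref{basic}.1 we have $\ell(r)\suc c\ell(t_0)$, and by Lemma \ref{basic}.2 the types $\ell(r)$ and $\ell(s)$ have the same $c$-successors.
\end{proof}

\begin{lemma}\label{sound}
If $\phi\in\Sigma$ and $\glp_P\vdash\phi$, then $\phi$ belongs to every grounded $\Sigma$-type.
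\end{lemma}

\begin{proof}
By Lemma \ref{ext} we may assume that $\Sigma$ contains every line of a derivation of $\phi$. Consider the Kripke model of grounded types with the relations $\suc a$, where a variable is true at the types containing it. By (R1) and (T2), a formula of $\Sigma$ is true at $x$ iff it belongs to $x$.

Every line of the derivation is true throughout this model. For tautologies, (i) and the rules, this holds in any Kripke model. Axioms (iii) and (iv) hold by Lemma \ref{basic}. The instances of (ii) that lie in $\Sigma$ hold by (T2).
\end{proof}

\begin{lemma}\label{compl}
If $\Sigma\subseteq\mathcal L_S$ and the $\Sigma$-type $x$ is not grounded, then $\glp_S\vdash\neg x$.
\end{lemma}

\begin{proof}
We use induction on the number of diamonds in $\Sigma$. If there are none, all types are grounded. Otherwise choose an outermost $\dm c\chi$, and let $\beta$ be the disjunction of the types that are not grounded. By L\"ob's rule it suffices to derive $x\to\dm c\beta$ for each such type $x$.

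By (T1), some $\dm b\phi\in x$ has no grounded witness. If $b\ge c$, Lemma \ref{step} gives $x\to\dm b\beta$, and hence $x\to\dm c\beta$.

Suppose $b\not\ge c$, and let $y$ be any witness. Then $y^-$ is not grounded. Otherwise Lemma \ref{ext} would extend it to a grounded $\Sigma$-type, which would again be a witness by \eqref{minus}. So the induction hypothesis refutes $y^-$, and with it $y$. Lemma \ref{step} now gives $x\to\dm b\bot$, so $x$ is refutable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{sound} shows that 1 implies 2. If 2 holds, then $\neg\phi$ propositionally implies a disjunction of types that are not grounded, and 3 follows by Lemma \ref{compl}. Clearly 3 implies 1.
\end{proof}

Every step above is a primitive recursive operation on finite objects, given the order on the finitely many modals involved.

The hypothesis on $P$ cannot be weakened. For an irreflexive relation $\prec$, define $\glp_\prec$ and its fragments by reading $\prec$ for $<$ in (iii) and (iv).

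\begin{proposition}
$\glp_\prec$ is conservative over all its fragments iff $\prec$ is transitive.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{main}. Suppose $a\prec b\prec c$ but $a\not\prec c$. If $a=c$, then (iv) and (iii) give $\dm a\top\to[a]\dm a\top$. With (ii) this yields $\neg\dm a\top$, which $\gl$ does not prove. If $a\ne c$, then (iii) gives $\dm c\top\to\dm a\top$. But $\prec$ is a partial order on $\{a,c\}$, and over that order a tree with a single $c$-edge refutes this formula.
\end{proof}

\section{Complexity}\label{sec:comp}

Recall that a fork consists of incomparable $a,b$ and some $c<a,b$. Thus $P$ is \emph{fork-free} iff $\{b:b\ge c\}$ is a chain for every $c$.

\begin{theorem}\label{complexity}
Let $P$ be nonempty, with order decidable in polynomial time. Then $\glp_P$ is {\sc PSpace}-complete if $P$ is fork-free, and {\sc ExpTime}-complete otherwise.
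\end{theorem}

Fork-freeness is used through the next lemma, here and in Section \ref{sec:int}.

\begin{lemma}\label{chain}
Let $P$ be fork-free, $c\in P$, and let $M$ be a set of $\Sigma$-types satisfying $\delta$. Suppose that each diamond of each member of $M$ either has a $\delta$-grounded witness, or has level $\ge c$ and a strict witness in $M$. Then all members of $M$ are $\delta$-grounded.
\end{lemma}

\begin{proof}
Let $b_1<\dots<b_k$ be the levels $\ge c$ occurring in $\Sigma$, and let $n_i(x)$ count the diamonds of level $b_i$ in $x$. By Lemma \ref{basic}, passing to a strict witness for a diamond of level $b_i$ lowers $(n_1,\dots,n_k)$ lexicographically. The claim follows by induction on this tuple, using (T1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}]
By Theorem \ref{main} it suffices for the upper bounds to decide groundedness. There are at most $2^{|\Sigma|}$ types, so (T1) gives an exponential time algorithm for any $P$.

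\emph{Fork-free orders.} The logic is {\sc PSpace}-hard because it is conservative over $\gl$, which is {\sc PSpace}-hard \cite{CR}. We decide groundedness by recursion on the number of diamonds. Choose an outermost $\dm c\chi$, and let $b_i$ and $n_i$ be as in the last proof. The procedure $\Test(x,i)$ succeeds iff
\begin{itemize}
\item[(a)] each $\dm b\phi\in x^-$ with $b\not\ge c$ has a grounded witness among the $\Sigma^-$-types;
\item[(b)] each $\dm{b_j}\phi\in x$ with $j\ge i$ has a strict witness $y$ for which $\Test(y,j)$ succeeds.
\end{itemize}
Let $N_l$ be the number of diamonds of level $b_l$ in $\Sigma$. The quantity $n_i(x)+\sum_{l>i}N_l$ drops with each call in (b). Counting the calls for $\Sigma^-$ in (a), the recursion therefore has depth $O(|\Sigma|^2)$, and polynomial space suffices.

If $x$ is grounded, then $\Test(x,i)$ succeeds for all $i$ by (T2). Conversely, suppose $\Test(x,1)$ succeeds. Let $M$ consist of $x$ and the witnesses chosen in (b) throughout a successful run. Diamonds of level $b\not\ge c$ in members of $M$ have grounded witnesses, by (a), Lemma \ref{ext} and \eqref{minus}.

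Diamonds of level $b_j$ have strict witnesses in $M$, by induction on the depth of the call $\Test(y,i)$. For $j\ge i$ this is (b). For $j<i$, the type $y$ is a $b_i$-successor of the type of the parent call, and by Lemma \ref{basic}.2 it inherits both the diamond and its witness. So $x$ is grounded by Lemma \ref{chain}.

\emph{Orders with a fork $c<a,b$.} We simulate alternating polynomial space in the manner of \cite{FL}. By \cite{CKS}, membership in a given {\sc ExpTime} language reduces in polynomial time to the following problem. We are given $s_0\in\{0,1\}^n$ and propositional formulas $\mathit{acc}$, $\mathit{ex}$ and $f^j_i$ ($j=0,1$ and $1\le i\le n$) in the variables $p_1,\dots,p_n$. The $f^j_i$ define two maps $f^0,f^1$ on $\{0,1\}^n$. Let $W$ be the least set such that $s\in W$ whenever $s\models\mathit{acc}$, or $s\models\mathit{ex}$ and one of $f^0(s),f^1(s)$ is in $W$, or both are in $W$. The question is whether $s_0\in W$.

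For $m\in\{a,b\}$ and new variables $q_0,q_1$ put
\begin{align*}
G^m_j&=\dm m q_j\wedge\bigwedge_i\Big(\big(f^j_i\to[m](q_j\to p_i)\big)\wedge\big(\neg f^j_i\to[m](q_j\to\neg p_i)\big)\Big),\\
\gamma&=\mathit{acc}\vee\bigvee_{m\in\{a,b\}}\Big(\big(\mathit{ex}\wedge(G^m_0\vee G^m_1)\big)\vee(G^m_0\wedge G^m_1)\Big).
\end{align*}
Reading $s_0$ as a conjunction of literals, we claim that $s_0\in W$ iff $s_0\wedge\gamma\wedge[c]\gamma$ is consistent.

If $s_0\in W$, unfold this fact into a finite tree of bit vectors. Mark each child obtained through $f^j$ by $q_j$ alone, and label the edges alternately by $a$ and $b$. Then $\gamma$ is true at all nodes. By (T4), (T3) and Theorem \ref{main}, the formula is consistent.

Conversely, take a tree with the formula at its root. By (R1), $\gamma\wedge[c]\gamma$ is inherited along $a$-edges and $b$-edges. Moreover, a node with vector $s$ that satisfies $G^m_j$ has an $m$-edge to a node with vector $f^j(s)$. By induction on height, every node satisfying $\gamma\wedge[c]\gamma$ has its vector in $W$.
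\end{proof}

\section{Interpolation and fixed points}\label{sec:int}

Let $\pos(A)$ and $\nega(A)$ be the sets of variables occurring positively and negatively in $A$. Given $V^+\subseteq\pos(A)$ and $V^-\subseteq\nega(A)$, call a formula $I$ \emph{permitted} if $\pos(I)\subseteq V^+$ and $\nega(I)\subseteq V^-$. Call $B$ a \emph{target} if
\[
\vdash A\to B,\qquad \pos(A)\cap\pos(B)\subseteq V^+,\qquad \nega(A)\cap\nega(B)\subseteq V^-.
\]
\emph{Lyndon interpolation} says that for all $A,V^+,V^-$ and each target $B$, some permitted consequence of $A$ implies $B$. \emph{Uniform Lyndon interpolation} \cite{Kur} says that one permitted consequence implies all targets. Ignoring polarities gives \emph{Craig} and \emph{uniform} interpolation.

The \emph{fixed point property} says that, whenever $p$ occurs in $\psi(p)$ only under modalities, $\vdash\theta\leftrightarrow\psi(\theta)$ for some $\theta$ without $p$.

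\begin{theorem}\label{interp}\
\begin{enumerate}
\item If $P$ is fork-free, then $\glp_P$ has Lyndon interpolation. Otherwise it lacks Craig interpolation.
\item The following are equivalent:
\begin{enumerate}
\item $\glp_P$ has uniform Lyndon interpolation;
\item $\glp_P$ has uniform interpolation;
\item $P$ is fork-free, and every finite nonempty subset of $P$ that has a strict upper bound has a least one.
\end{enumerate}
\item $\glp_P$ has the fixed point property iff $P$ is linear.
\end{enumerate}
\end{theorem}

For a linear order, 2(c) says that each non-maximal element has an immediate successor. It holds for all ordinals and fails for $\mathbb Q$.

\subsection{Constructing interpolants}

Fix $A,V^+,V^-$ and a finite set $F$ containing the modals of $A$. Say that a modal $e$ is \emph{covered} if one of the following holds:
\begin{itemize}
\item no modal of $A$ is $\le e$;
\item there is $b\in F$ with $b\le e$ such that, for all modals $a$ of $A$, we have $a\le b$ iff $a\le e$, and $a<b$ iff $a<e$.
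\end{itemize}
On $\Sigma$-types with $\Sigma\subseteq\Sub(A)$, the relation $\suc e$ is universal in the first case and equals $\suc b$ in the second.

\begin{lemma}\label{construct}
If $P$ is fork-free, there is a permitted consequence $I$ of $A$ that implies every target whose modals are all covered.
\end{lemma}

The interpolant describes what can be seen of a tree for $A$ through the permitted variables. Constructions in this spirit appear in \cite{Vis,SS}.

\begin{proof}
\emph{The formulas $\theta_x$.} Let $\Sigma\subseteq\Sub(A)$ be adequate and contain the variables of $A$. We define a permitted formula $\theta_x$ for each $\Sigma$-type $x$, by recursion on the number of diamonds in $\Sigma$. Let $\lit(x)$ be the conjunction of the variables in $V^+\cap x$ and the negations of those in $V^-\setminus x$. If $\Sigma$ has no diamonds, put $\theta_x=\lit(x)$.

Otherwise choose an outermost $\dm c\chi$. Let $b_1<\dots<b_k$ be the members of $F$ that are $\ge c$, and let $n_i$ count the diamonds of level $b_i$ in a type. Below, $u$ ranges over $\Sigma$-types and $w$ over $\Sigma^-$-types. Let $\theta(x,k+1)$ be the conjunction of $\lit(x)$ and, for all $b\in F$ with $b\not\ge c$, the formulas
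\begin{equation}\label{side}
[b]\bigvee\{\theta_w:x^-\suc b w\},\qquad
\dm b\bigvee\{\theta_w:x^-\suc b w,\ \phi\in w\}\quad(\dm b\phi\in x).
\end{equation}
For $i=k,\dots,1$ define, by recursion on $n_i(x)$,
\begin{align*}
\Dia_i(x)&=\bigwedge_{\dm{b_i}\phi\in x}\dm{b_i}\bigvee\{\theta(u,i):u\text{ is a strict witness for }\dm{b_i}\phi\in x\},\\
\eta(x,i)&=\theta(x,i+1)\wedge\Dia_i(x),\\
\Bx_i(x)&=[b_i]\Big(\bigvee\{\theta(u,i):x\suc{b_i}u,\ n_i(u)<n_i(x)\}\\
&\qquad\qquad\vee\bigvee\{\eta(u,i):x\suc{b_i}u,\ n_i(u)=n_i(x)\}\Big),\\
\theta(x,i)&=\eta(x,i)\wedge\Bx_i(x).
\end{align*}
The recursion is well founded by Lemma \ref{basic}.3, the formulas $\eta$ being defined before the formulas $\theta$ for each value of $n_i$. Put $\theta_x=\theta(x,1)$. Following the same recursion, Lemma \ref{step} gives $\vdash x\to\theta_x$. Hence
\[
I=\bigvee\{\theta_x: x\text{ is a }\Sub(A)\text{-type with }A\in x\}
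\]
is a permitted consequence of $A$.

Suppose $x\suc{b_i}u$. The formulas $\Dia_j(x)$ and $\Bx_j(x)$ depend only on the diamonds of levels $\le b_j$ in $x$. So they coincide with $\Dia_j(u)$ and $\Bx_j(u)$ for $j<i$. If $n_i(u)=n_i(x)$, then also $\Bx_i(x)=\Bx_i(u)$. Each of these formulas $\xi$ satisfies $\vdash\xi\to[b_i]\xi$, by (iv) and \eqref{trans}. Therefore $\theta_x$ implies $[b_i](\theta(u,i)\to\theta_u)$, and if $n_i(u)=n_i(x)$ it implies $[b_i](\eta(u,i)\to\theta_u)$. It follows that
\begin{align}
&\vdash\theta_x\to[b_i]\bigvee\{\theta_u:x\suc{b_i}u\},\label{box}\\
&\vdash\theta_x\to\dm{b_i}\bigvee\{\theta_u:u\text{ is a strict witness for }\dm{b_i}\phi\in x\},\label{dia}
\end{align}
the latter for each $\dm{b_i}\phi\in x$.

\emph{Amalgamation.} Let $B$ be a target with covered modals, and put $\Delta=\Sub(B)$. Let $\phi'$ result from $\phi$ by replacing each variable $p$ by a new variable $p'$, and $\top$ by a new variable $\top'$. Then $\Sigma'$ and $\Delta$ are disjoint. A $\Sigma$-type $x$ and a $\Delta$-type $y$ form a $(\Sigma'\cup\Delta)$-type $x\oplus y=x'\cup y$, and the relations $\suc b$ act componentwise. Put
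\[
\delta=\top'\wedge\bigwedge_{p\in V^+\cap\Delta}(p'\to p)\wedge\bigwedge_{p\in V^-\cap\Delta}(p\to p').
\]
Let $M$ be the set of all $x\oplus y$ such that $\theta_x\wedge y$ is consistent. Since $\theta_x$ implies $\lit(x)$, the members of $M$ satisfy $\delta$. We show by induction on the number of diamonds in $\Sigma$ that they are $\delta$-grounded.

If $\Sigma$ has no diamonds, take a $\Delta$-tree for $y$, which exists by Lemma \ref{compl}. Add $x'$ at the root. At each other node add the primed copy of a $\Sigma$-type that agrees with the label there on the common variables. This gives the required tree.

For the inductive step we verify the hypothesis of Lemma \ref{chain}. Take a diamond of level $e$ in some $x\oplus y\in M$.

Suppose $e\ge c$. If the diamond comes from $x$, combine \eqref{dia} with the first claim of Lemma \ref{step} for $y$. If it comes from $y$, then $e$ is covered by some $b_i\le e$. By (iii), \eqref{box} holds with $e$ in place of $b_i$, and we combine it with the second claim of Lemma \ref{step}. Either way $\theta_x\wedge y$ implies $\dm e\bigvee(\theta_u\wedge v)$, where $u\oplus v$ ranges over the strict witnesses. Some disjunct must be consistent, so there is a strict witness in $M$.

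Suppose $e\not\ge c$. Then $\theta_x$ implies $[e]\bigvee\{\theta_w:x^-\suc e w\}$. This follows from \eqref{side} and (iii) if $e$ is covered by a member of $F$, as every member of $F$ is. Otherwise all $w$ occur in the disjunction, which is then a theorem because $\vdash w\to\theta_w$. Arguing as before with \eqref{side}, we find a witness $w\oplus v$ for our diamond in $x^-\oplus y$ such that $\theta_w\wedge v$ is consistent. It is $\delta$-grounded by the induction hypothesis. By Lemma \ref{ext} and \eqref{minus} it extends to a $\delta$-grounded witness for the diamond in $x\oplus y$. This completes the induction.

\emph{Conclusion.} Suppose $I\wedge\neg B$ is consistent. Then $M$, taken for $\Sigma=\Sub(A)$, has a member $x\oplus y$ with $A\in x$ and $B\notin y$. Extend $P$ to $P_0$ by a new least element $0$. By (T3) and Theorem \ref{main}, the formula $\delta\wedge[0]\delta\wedge A'\wedge\neg B$ is consistent in $\glp_{P_0}$.

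Define a substitution by letting $p^*$ be the disjunction of $p'$, if $p\in\pos(A)$, and of $p$, if $p\in\nega(B)$. Since $B$ is a target, $\delta$ implies
\[
\begin{array}{ll}
p'\to p^*\ \text{ for } p\in\pos(A),\qquad & p^*\to p'\ \text{ for } p\in\nega(A),\\
p^*\to p\ \text{ for } p\in\pos(B), & p\to p^*\ \text{ for } p\in\nega(B).
\end{array}
\]
Also $\delta\wedge[0]\delta$ implies $[b](\delta\wedge[0]\delta)$ for all $b$. By induction on formulas it therefore implies $A'\to A^*$ and $B^*\to B$. As $A^*\to B^*$ is a theorem, we have a contradiction.
\end{proof}

\subsection{Counterexamples}

\begin{lemma}\label{nofix}
If $a,b$ are incomparable, then no $\theta$ satisfies $\vdash\theta\leftrightarrow\neg\dm a\dm b\theta$.
\end{lemma}

\begin{proof}
Suppose $\theta$ does. By substitution we may take it to be closed. Let $L=\{e:e<a\text{ or }e<b\}$ and $U=P\setminus(L\cup\{a,b\})$. Keep the order within $L$ and within $U$, and put $L$ below $a$ and $b$, and $U$ above all of these. This extends the order of $P$, so the equivalence remains provable, and $a,b$ remain incomparable. We work with the new order.

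Let $m_n$ be $a$ for even $n$ and $b$ for odd $n$. Put
\[
\chi_0=[a]\bot\wedge[b]\bot,\qquad\chi_n=\dm{m_n}\top\wedge[m_n]\chi_{n-1}\wedge[m_{n-1}]\bot.
\]
Take an even $N$ exceeding the modal depth of $\theta$ by at least $2$. By (T4), applied to a path, $\chi_N$ is consistent. Let $w$ be a world of the canonical model containing it, and let $W$ be the set of worlds reachable from $w$ by $a$-steps and $b$-steps.

Each world of $W$ satisfies some $\chi_n$. It therefore refutes all diamonds with level in $U$, since these imply $\dm a\top\wedge\dm b\top$. By (iv) and \eqref{trans}, all worlds of $W$ agree on the diamonds with level in $L$. A world satisfying $\chi_n$, with $n\ge1$, has $m_n$-successors, all satisfying $\chi_{n-1}$, and has no $m_{n-1}$-successors.

By induction on formulas we obtain the following. Two worlds of $W$ that satisfy $\chi_n$ and $\chi_{n'}$, where $n,n'\ge k$ have the same parity, agree on all closed formulas of depth $\le k$. The worlds reached from $w$ by an $a$-step followed by a $b$-step exist and satisfy $\chi_{N-2}$, so they agree with $w$ on $\theta$. Thus $\theta\leftrightarrow\dm a\dm b\theta$ holds at $w$, a contradiction.
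\end{proof}

\begin{lemma}\label{nocraig}
If $P$ has a fork $c<a,b$, then $\glp_P$ lacks Craig interpolation.
\end{lemma}

\begin{proof}
We follow the familiar route from interpolation through Beth's property to fixed points (see \cite{Boolos,Mak}). Let $\psi(p)=\neg\dm a\dm b p$ and $E(p)=(p\leftrightarrow\psi(p))\wedge[c](p\leftrightarrow\psi(p))$. Since $[c]\xi$ implies $[a][b]\xi$,
\begin{equation}\label{subst}
\vdash[c](p\leftrightarrow q)\to(\psi(p)\leftrightarrow\psi(q)).
\end{equation}
Hence the formula $\xi=(E(p)\wedge E(q)\to(p\leftrightarrow q))$ satisfies $\vdash[c]\xi\to\xi$, and is a theorem by L\"ob's rule. An interpolant for $E(p)\wedge p\to(E(q)\to q)$ would be a closed $\theta$ with $\vdash E(p)\to(p\leftrightarrow\theta)$.

Let $\zeta=(\theta\leftrightarrow\psi(\theta))$. By \eqref{subst} and transitivity, $[c]\zeta$ implies $E(\psi(\theta))$, which implies $\zeta$. So $\vdash\zeta$ by L\"ob's rule, contradicting Lemma \ref{nofix}.
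\end{proof}

\begin{lemma}\label{nounif}
Let $P$ be fork-free. If a finite nonempty $D\subseteq P$ has strict upper bounds but no least one, then $\glp_P$ lacks uniform interpolation.
\end{lemma}

\begin{proof}
Passing to its maximal elements, we may assume that $D$ is an antichain. Fix $a_0\in D$, and put $\rho=\bigwedge_{a\in D}\dm a r_a$ and $A=\rho\wedge\neg\dm{a_0}\rho$, with distinct variables $r_a$. For each strict upper bound $c$ of $D$, the formula $A$ implies $[c]\rho$ and $[c]\neg\rho$, hence $\neg\dm c\top$. Suppose a closed consequence $I$ of $A$ implies all these formulas $\neg\dm c\top$.

Let $E$ be the set of strict upper bounds of $D$ occurring in $I$. The strict upper bounds form a chain with no least element, so one of them, $c$, lies below all members of $E$. A single $c$-edge shows that $\dm c\top\wedge\bigwedge_{e\in E}\neg\dm e\top$ is consistent. Hence so is its consequence
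\[
\neg I\wedge\bigwedge_{a\in D}\dm a\top\wedge\bigwedge_{e\in E}\neg\dm e\top.
\]
Take a tree for this formula, keeping only edges whose labels occur in it. No edge at the root is labelled by a strict upper bound of $D$. Let $K_a$ be the set of nodes reached from the root by a possibly empty path with labels $>a$. Then only the root lies in $K_a$ for all $a\in D$.

For each $a\in D$, choose a child of the root along an $a$-edge. Attach a copy of its subtree to every node of $K_a$ by a new $a$-edge; this is allowed by Lemma \ref{basic}.2. The sets $K_a$ do not change, as $D$ is an antichain. Make $r_a$ true exactly at the ends of the new $a$-edges, and $\dm a r_a$ exactly on $K_a$. Then (R1) and (R2) hold, and $\rho$ is true at the root only. By (T3), $A\wedge\neg I$ is consistent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
For 1, use Lemma \ref{nocraig}, and Lemma \ref{construct} with $F$ the set of modals of $A$ and $B$.

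In 2, clearly (a) implies (b). Since uniform interpolation implies Craig interpolation, (b) implies (c) by Lemmas \ref{nocraig} and \ref{nounif}. Assume (c). Let $F$ consist of the modals of $A$ and the existing least strict upper bounds of nonempty sets of them. Suppose $e$ does not occur in $A$ and the set of modals of $A$ below $e$ is nonempty. Then the least strict upper bound of that set covers $e$. So all modals are covered, and Lemma \ref{construct} gives (a).

In 3, the linear case is in \cite[Section 3]{BFJ}, and the converse is Lemma \ref{nofix}.
\end{proof}

\section{Topological semantics}\label{sec:top}

A \emph{$\glp_P$-space} is a set $X$ with scattered topologies $\tau_a$, for $a\in P$, such that $\tau_a\subseteq\tau_b$ and $d_aA\in\tau_b$ for all $a<b$ and $A\subseteq X$. Here $d_a$ is the derived set operator of $\tau_a$. It interprets $\dm a$, and variables range over all subsets of $X$.

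By the theorem of Simmons and Esakia (see \cite{BG14}), giving such a space amounts to giving monotone operators $d_a$ on the power set of $X$ that validate (i)--(iv). We use this description. Disjoint unions of $\glp_P$-spaces are $\glp_P$-spaces. In this section we work in $\mathsf{ZFC}$.

\begin{theorem}\label{topol}\
\begin{enumerate}
\item If $P$ is well-founded, there is a $\glp_P$-space whose valid formulas are exactly the theorems of $\glp_P$.
\item If $P$ has elements $a_0>a_1>\cdots$ with a common lower bound, then $\glp_P$ is not complete for $\glp_P$-spaces.
\end{enumerate}
\end{theorem}

Call a formula \emph{simple} if it is built from $\top$ by conjunctions and diamonds. For an ordinal $\Lambda>0$ we need two facts from \cite{Bek05} and \cite[Sections 4 and 5.1]{BFJ}. Every simple formula is equivalent in $\glp_\Lambda$ to a \emph{worm} $\dm{b_1}\cdots\dm{b_n}\top$. Moreover, the relation $u<_0w$, defined by $\glp_\Lambda\vdash w\to\dm0u$, is well-founded on worms, and hence on simple formulas.

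\begin{lemma}\label{worms}
For an ordinal $\Lambda>0$, every simple formula of $\mathcal L_\Lambda$ is satisfiable in a $\glp_\Lambda$-space.
\end{lemma}

Spaces of this kind are built from maximal topologies in \cite{BG13,FD}. We give a direct argument, using the formulas $Q_n$ of the reduction property \cite{Bek04}.

\begin{proof}
We use induction on $<_0$. The formula $\top$ is satisfiable, so consider a worm $w=\dm bv$. For $a<b$ let $Q^a_0=v$ and $Q^a_{n+1}=v\wedge\dm aQ^a_n$. By (iii), (iv) and induction on $n$, $w$ implies $\dm bQ^a_n$. So $v$ and all the $Q^a_n$ are $<_0w$. Taking a disjoint union, we obtain a space $X$ in which they are all satisfiable.

We claim that $\val v$ is not covered by finitely many sets $D_i=A_i\setminus d_{a_i}A_i$ with $a_i<b$. Suppose $D_1,\dots,D_n$ cover it. Then $n\ge1$; let $a=\max a_i$. By (iii), $D_i\cap d_aD_i=\varnothing$. By (i), $\val{Q^a_n}$ is contained in the union of the sets
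\[
D_{i_0}\cap d_a\big(D_{i_1}\cap\dots\cap d_a(D_{i_n})\cdots\big).
\]
In each of these an index is repeated, so each is empty because $d_ad_aA\subseteq d_aA$. This contradicts the choice of $X$.

Hence there is an ultrafilter $\mathcal U$ on $X$ with $\val v\in\mathcal U$ such that
\begin{equation}\label{refl}
A\in\mathcal U\ \text{ implies }\ d_aA\in\mathcal U\qquad\text{for all } a<b.
\end{equation}
Add a point $\infty$ to $X$. For $A\subseteq X\cup\{\infty\}$ write $A_0=A\cap X$. Let $d'_aA$ be $d_aA_0\cup\{\infty\}$ if $a\le b$ and $A_0\cup d_aA_0\in\mathcal U$, and let it be $d_aA_0$ otherwise.

The axioms still hold at the points of $X$. At $\infty$, (i) and (iii) are clear. Axiom (ii) holds because $A_0\cup d_aA_0\subseteq B\cup d_aB$ for $B=A_0\setminus d_aA_0$.

For (iv) it suffices to consider $a<e\le b$ and $\infty\in d'_aA$. By \eqref{refl}, $d_aA_0\in\mathcal U$. Let $B=X\setminus d_aA_0$. By (iv) in $X$, the set $B\cup d_eB$ is disjoint from $d_aA_0$, so it is not in $\mathcal U$. Thus $\infty$ does not lie in $d'_e$ of the complement of $d'_aA$, as required.

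Finally, $w$ is true at $\infty$ because $\val v\in\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topol}]
For 1, it suffices to satisfy each consistent $\phi$ in some space and then take a disjoint union. By Theorem \ref{main} there is a $\Sub(\phi)$-tree $T$ with $\phi$ at its root $r$. For any nodes $s,t$, write $s\suc at$ if $\ell(s)\suc a\ell(t)$.

Fix a strictly increasing map $h$ from $P$ to an ordinal $\Lambda>0$. Define a simple formula $w_s$ for each node $s$, as the conjunction of the formulas $\dm{h(b)}w_t$ over all $b$ and all $b$-edges from $s$ to $t$. By Lemma \ref{worms}, $w_r$ is satisfiable in a $\glp_\Lambda$-space $X$. Put
\[
Y=\{(x,s)\in X\times T:x\in\val{w_s}\}.
\]
For $A\subseteq Y$ let $A_t=\{x:(x,t)\in A\}$ and $A^{s,a}=\bigcup\{A_t:s\suc at\}$. Define
\[
\partial_aA=\{(x,s)\in Y:x\in d_{h(a)}A^{s,a}\}.
\]
As $T$ is finite, a point $(x,s)\in Y$ lies in $\partial_aA$ iff $x\in d_{h(a)}A_t$ for some $t$ with $s\suc at$.

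These operators are monotone and satisfy (i). They satisfy (iii) by Lemma \ref{basic}.1. For the other axioms let $(x,s)\in\partial_aA$, and write $B=A^{s,a}$ and $d=d_{h(a)}$.

For (ii), we have $x\in d(B\setminus dB)$, so $x\in d(A_t\setminus dB)$ for some $t$ with $s\suc at$. By transitivity $A^{t,a}\subseteq B$, whence $A_t\setminus dB\subseteq(A\setminus\partial_aA)_t$. Thus $(x,s)\in\partial_a(A\setminus\partial_aA)$.

For (iv), let $a<b$ and $s\suc bt$. By Lemma \ref{basic}.2, $A^{t,a}=B$, so $(Y\setminus\partial_aA)_t\subseteq X\setminus dB$. Since $h(a)<h(b)$, Axiom (iv) in $X$ gives $x\notin d_{h(b)}(X\setminus dB)$. Thus $(x,s)\notin\partial_b(Y\setminus\partial_aA)$.

So $Y$ is a $\glp_P$-space. Make $p$ true at $(x,s)$ iff $p\in\ell(s)$. By induction, each $\psi\in\Sub(\phi)$ is true at $(x,s)$ iff $\psi\in\ell(s)$. Indeed, if $\dm a\psi\in\ell(s)$, an $a$-edge leads to some $t$ with $\psi\in\ell(t)$, and $x\in\val{w_s}\subseteq d_{h(a)}\val{w_t}$. Conversely, if $\dm a\psi$ is true at $(x,s)$, then $\psi\in\ell(t)$ for some $t$ with $s\suc at$, and (R1) applies. As $\val{w_r}\ne\varnothing$, the formula $\phi$ is satisfied in $Y$.

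For 2, let $c$ be the lower bound. By (iii) and (iv), $\vdash\dm{a_n}\top\to\dm c\dm{a_{n+1}}\top$. In any $\glp_P$-space the set $A=\bigcup_n\val{\dm{a_n}\top}$ therefore satisfies $A\subseteq d_cA$, and so is empty by (ii). Thus $\neg\dm{a_0}\top$ is valid in all spaces. It is not a theorem, by Theorem \ref{main}.
\end{proof}

Theorem \ref{topol} does not settle the ill-founded orders in which no infinite descending chain has a lower bound. For $\mathbb Z$, the proof shows that completeness would follow if every worm were satisfiable in a $\glp_{\mathbb Z}$-space. We do not know whether this is so.

\end{document}
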